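\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Tr}{\mathcal T}
\newcommand{\apl}{A_{PL}}
\newcommand{\bs}{\setminus}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\dc}{\partial^{\circ}}

\begin{document}

\title[Rational homotopy types of complements]{The rational homotopy types of complements in codimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a compact simply connected triangulated manifold of dimension $n\geq6$, with or without boundary, and let $f\colon K\to W$ be a map from a simply connected complex of dimension at most $n-3$. We determine all the rational homotopy types of complements of subpolyhedra rationally equivalent to $f$. They are given by explicit Lie models attached to the solutions of a finite system of polynomial equations, and every solution is realized in $W$ itself. No unknotting or metastability condition is needed.

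We also show that there is no rational obstruction to embedding in codimension three in a sphere or in a product $M\times\DD^2$, and we characterize the pairs of rational homotopy types that are complementary in a sphere.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a compact simply connected triangulated manifold of dimension $n$, and let $K\subset W$ be a subpolyhedron of dimension $k$. The goal of this paper is to find all the rational homotopy types that $W\bs K$ can take when $k\leq n-3$.

In high codimension the complement is determined by the homotopy class of the inclusion. Lambrechts and Stanley \cite{LS} for closed manifolds, and Cordova Bulens, Lambrechts and Stanley \cite{CLS} for manifolds with boundary, build a model of $W\bs K$ from a model of the inclusion. They assume that $n\geq 2k+3$ or, more generally, that the inclusion is $r$-connected with $r\geq 2k-n+2$. This \emph{unknotting condition} cannot be omitted \cite[Section 9]{LS}. Without it three questions arise. Which maps can be replaced by embeddings? What additional data determine the complement? Which values of these data occur? Rationally, one system of equations answers all three.

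To describe it, assume that $\partial W\neq\emptyset$; if $W$ is closed, remove a ball first. Let $\LL(a)$ and $\LL(q)$ be minimal Lie models of $W$ and $K$, with generators $a_s$ and $q_r$. Introduce dual generators $\pi_s$ and $p_r$, with
\[|a_s|+|\pi_s|=|q_r|+|p_r|=n-3.\]
We use linear combinations of trivalent trees whose leaves are labelled by generators (Section \ref{s:trees}). The pair $(W,\partial W)$ is encoded by such a combination $H_W(a,\pi)$. The differential of $\LL(q)$ and a model of the map $K\to W$ are encoded by combinations $H_1(q,p)$ and $F_1(a,p)$ of trees with one leaf $p$. The unknowns are the higher terms of
\[H(q,p)=H_1+H_2+\cdots,\qquad F(a,p)=F_1+F_2+\cdots,\]
where $H$ has degree $n-4$, $F$ has degree $n-3$, and the index counts the leaves $p$. The equations are
\begin{equation}\label{e:main}
\{H,H\}=0,\qquad H\Bigl(\pm\pd Fp,\,p\Bigr)=H_W\Bigl(a,\,\pd Fa\Bigr).
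\end{equation}
A solution defines a differential graded Lie algebra $\mathfrak L_{H,F}=(\LL(a,p,z),D)$, with
\[Da_s=\pm\pd{H_W}{\pi_s}\Bigl(a,\pd Fa\Bigr),\quad
Dp_r=\pm\pd H{q_r}\Bigl(\pm\pd Fp,p\Bigr),\quad
Dz=\sum_s\Bigl[a_s,\pd F{a_s}\Bigr].\]
The signs are given in Section \ref{s:eq}. If the original manifold is closed, the generator $z$ is omitted.

Let $f\colon K\to W$ be a map from a simply connected finite complex. A \emph{rational embedding} of $f$ is a simply connected subpolyhedron $K'$ of the interior of $W$, with $\dim K'\leq\dim K$, together with a rational equivalence $K'\to K$ whose composite with $f$ is homotopic to the inclusion. Our main result is the following.

\begin{theo}[Theorem \ref{t:model} and Section \ref{s:proof}]\label{t:main}
Let $W$ be a compact simply connected triangulated manifold of dimension $n\geq6$, with or without boundary. Let $f\colon K\to W$ be a map from a simply connected finite complex of dimension $k\leq n-3$.
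\begin{enumerate}
\item For every rational embedding $K'$ of $f$ there is a solution $(H,F)$ of \eqref{e:main} such that $\mathfrak L_{H,F}$ is a Lie model of $W\bs K'$.
\item For every solution $(H,F)$ of \eqref{e:main} there is a rational embedding $K'$ of $f$ such that $\mathfrak L_{H,F}$ is a Lie model of $W\bs K'$.
\end{enumerate}
In particular $f$ has a rational embedding if and only if \eqref{e:main} has a solution.
\end{theo}

Under these hypotheses \eqref{e:main} is a finite system of polynomial equations over $\Q$. For $n\geq 2k+2$ there are no unknowns, and we recover the uniqueness of the complement. Part (1) holds much more generally: Theorem \ref{t:model} applies to any connected subpolyhedron, of any codimension, in the interior of any compact connected oriented manifold. Corollary \ref{c:bdry} treats subpolyhedra that meet the boundary, as in \cite{CLS}. Part (2) is proved only as stated. In it $K'$ cannot in general be taken homotopy equivalent to $K$ (Remark \ref{r:sq}), and we make no claim about isotopy classes.

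Lambrechts, Stanley and Vandembroucq \cite{LSV} proved that there is no rational obstruction to embedding a simply connected two-cone in a sphere in codimension three. We remove the two-cone hypothesis and allow more general targets.

\begin{theo}[Section \ref{s:product}]\label{t:product}
Let $M$ be a compact simply connected triangulated manifold of dimension $n-2\geq4$. Every map to $M\times\DD^2$ from a simply connected finite complex of dimension at most $n-3$ has a rational embedding. In particular every such complex is rationally equivalent to a subpolyhedron of $S^n$ of codimension at least three.
\end{theo}

For $W=S^n$ the equations become symmetric in the polyhedron and its complement. This gives a rational refinement of Alexander duality which is both necessary and sufficient (Corollary \ref{c:sphere}).

Several ideas come from earlier work. The quadratic normal form for the top cell of a closed manifold is due to Stasheff \cite{St}. The calculus of trees is Kontsevich's \cite{Ko}; see \cite{HL} for its relation to Poincar\'e duality. The element $H_W$ is the commutative analogue of a pre-Calabi--Yau structure \cite{KTV}. The second equation of \eqref{e:main} is a Hamilton--Jacobi equation, of the kind used by Voronov \cite{Vo} to define morphisms of homotopy Poisson manifolds. Part (2) rests on a rational version of Browder's splitting argument \cite{Br}, \cite[Chapters 11 and 12]{Wa}. Among related results, Fresse, Turchin and Willwacher \cite{FTW} attach Maurer--Cartan elements of a graph complex to embeddings of manifolds in $\mathbb R^n$. Klein \cite{Kl} proves integral existence results for relative Poincar\'e embeddings. Golub \cite{Go} constructs minimal models of Poincar\'e embedding squares, taking the whole square as input.

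The paper is organized as follows. Section \ref{s:prelim} reviews Lie models and trees. Section \ref{s:cot} puts Lefschetz duality in a normal form. In Section \ref{s:model} we derive the equations and the model of the complement, and in Section \ref{s:real} we realize their solutions. Section \ref{s:app} contains applications and examples.

\section{Lie models, homotopies and trees}\label{s:prelim}

This section collects the algebra that we need. Vector spaces and (co)homology are over $\Q$ unless $\Z$ is displayed, manifolds are piecewise linear, and $n\geq3$.

\subsection{Lie models}\label{s:lie}
Let $x$ be a finite family of homogeneous generators of arbitrary integer degrees. We write $\LL(x)$ for the free graded Lie algebra on $x$, completed with respect to bracket length. Ideals are always closed. If the degrees are positive, the completion has no effect.

A \emph{complete dgl} is the linear dual of a conilpotent differential graded Lie coalgebra. We use the following facts \cite[Section 9]{LM}, \cite[Section 2]{Va}. Complete dgls form a model category in which the fibrations are the surjections. The cofibrant objects are those that are free as complete Lie algebras. A map between them is a weak equivalence if it is a quasi-isomorphism on indecomposables, and a cofibration if it is injective on indecomposables. The cochain functor $C^*$ is part of a Quillen anti-equivalence with augmented $\Z$-graded commutative differential graded algebras (CDGAs).

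Composing the adjoint of $C^*$ with Sullivan's functor $\apl$ gives a functor $\mathcal L$ from pointed polyhedra to cofibrant complete dgls, which preserves homotopy pushouts. A \emph{Lie model} of a space or of a diagram is anything weakly equivalent to its image under $\mathcal L$. The indecomposables of a cofibrant model of $X$ compute $\tilde H_{*+1}(X)$. The model is \emph{minimal} if its differential has no linear part. For simply connected $X$ this is Quillen's minimal model \cite[Section 24]{FHT}.

When $L$ is a model of $Y$ we fix a weak equivalence $\mathcal L(Y)\to L$. Models of spaces over $Y$ are then understood in the homotopy category of complete dgls over $L$.

\begin{lem}\label{l:small}
Let $X\to Y$ be a pointed map of compact polyhedra and let $\LL(q)$ be the minimal model of $Y$. The map has a model
\[\rho\colon\LL(q,p)\to\LL(q),\qquad \rho(q)=q,\quad\rho(p)=0,\]
in which the differentials of the $p$ have no linear part. The generators $p$ of degree $m$ form a basis of $H_{m+2}(Y,X)$.
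\end{lem}

\begin{proof}
Start with a surjective model $\rho\colon M\to\LL(q)$ with $M$ cofibrant. Lift the $q$, and complete them to a system of generators by elements of $\ker\rho$. These new generators span a complex for the linear part $\delta_1$ of the differential $\delta$. Split it as a space spanned by cycles $p$ plus an acyclic part spanned by elements $c$ and $\delta_1c$. Then $q,p,c,\delta c$ generate $M$ freely, and $M\to M/(c,\delta c)$ is a weak equivalence over $\LL(q)$. The last assertion follows from the long exact sequence of indecomposables.
\end{proof}

We shall use two standard properties of such models.

\smallskip\noindent\emph{Cup products.} Suppose that, in a model as in Lemma \ref{l:small}, exactly one of the generators killed by $\rho$ has degree $n-2$. Call it $z$, and call the others $p$. Then the matrix of the cup product
\begin{equation}\label{e:cup}
\tilde H^*(Y)\otimes H^{n-*}(Y,X)\to H^n(Y,X)=\Q
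\end{equation}
is, up to signs depending on degrees, the matrix of coefficients of the brackets $[q_r,p_t]$ in $\delta z$. Indeed the quadratic part of $\delta$ is dual to the binary product of a $C_\infty$-model of $X$. That model contains $\tilde H^*(Y)$ as a subalgebra, and the quotient module is $H^{*+1}(Y,X)$.

\smallskip\noindent\emph{Classes of discs.} The arrow $\LL(\sigma)\to0$, with $|\sigma|=n-3$, is a model of $S^{n-2}\to\DD^{n-1}$. Homotopy classes of maps from this arrow to a surjection $\rho$ are the elements of $H_{n-3}(\ker\rho)$. So if $\rho$ models $X\to Y$, a pointed map $(\DD^{n-1},S^{n-2})\to(Y,X)$ has a natural class in $H_{n-3}(\ker\rho)$. Suppose that the source of $\rho$ is cofibrant and that $\Omega$ represents this class. Adjoining a generator $z$ with $\delta z=\Omega$ and $\rho(z)=0$ then gives a model of $X\cup\DD^{n-1}\to Y$.

\subsection{Deforming a morphism}\label{s:deform}
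Let $\phi\colon(\LL(x),\delta)\to(M,D)$ be a morphism of complete dgls, and choose elements $b_x\in M$ of degree $|x|+1$. In the cylinder $\LL(x,\bar x,\delta\bar x)$, call $\bar x$ and $\delta\bar x$ the \emph{barred letters}. Let $s$ be the derivation of degree $1$ with $sx=\bar x$ which kills the barred letters, and set $\theta=\delta s+s\delta$. The derivation $\theta$ commutes with $\delta$ and raises the number of barred letters by one. Hence $e^\theta$ is a dgl automorphism.

Extend $\phi$ to a dgl morphism $\Phi$ on the cylinder by $\Phi(\bar x)=b_x$, and let $\phi'$ be the restriction of $\Phi e^\theta$ to $\LL(x)$. This is a dgl morphism homotopic to $\phi$. For a cycle $\Omega\in\LL(x)$ we have $\theta\Omega=\delta s\Omega$, so
\begin{equation}\label{e:deform}
\phi'(\Omega)-\phi(\Omega)=D\sum_{l\geq1}\frac1{l!}\,\Phi(\theta^{l-1}s\Omega).
\end{equation}
Each monomial of $\theta^{l-1}s\Omega$ has exactly $l$ barred letters.

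\subsection{Trees}\label{s:trees}
Let $\Tr(x)$ be the completed span of symbols $\langle u,v\rangle$, for $u,v\in\LL(x)$, which are bilinear, graded symmetric and invariant: $\langle[u,v],w\rangle=\langle u,[v,w]\rangle$. It is spanned by unrooted trivalent trees with leaves labelled by generators, modulo antisymmetry and the Jacobi relation. The degree of a tree is the sum of the degrees of its leaves. Lie morphisms and derivations act on $\Tr$.

For $S\in\Tr(x)$, let $\partial S/\partial x\in\LL(x)$ be the sum of the brackets obtained by rooting $S$ at a leaf labelled $x$. Its signs are fixed by requiring that
\[\xi(S)=\sum_x\Bigl\langle\xi x,\pd Sx\Bigr\rangle\]
for every derivation $\xi$ of degree zero with values in a larger free Lie algebra. The basic fact is the following; see \cite{Ko}, and \cite[Section 6]{BM} for the graded case.

\begin{lem}\label{l:trees}
A family $(u_x)$ in $\LL(x)$ satisfies $\sum_x[x,u_x]=0$ if and only if $u_x=\partial S/\partial x$ for some $S\in\Tr(x)$. Such an $S$ is unique.
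\end{lem}

In a Lie algebra $\LL(x,p)$, the \emph{weight} of a bracket or of a tree is its number of letters $p$. If $I$ is the ideal generated by the $p$, the elements of weight at least $m$ form the $m$-th term $I^m$ of the lower central series of $I$. By the Jacobi identity, every decomposable element of weight $m\geq1$ can be written
\begin{equation}\label{e:dec}
\sum_s[x_s,\alpha_s]+\sum_r[\beta_r,p_r],
\end{equation}
where $\alpha_s$ has weight $m$ and $\beta_r$ has weight $m-1$. If $m=1$ we can take all $\beta_r=0$.

\section{A normal form for Lefschetz duality}\label{s:cot}

The aim of this section is to encode a manifold with boundary by one element of $\Tr$.

A \emph{pointed manifold} is a compact connected oriented $n$-manifold $M$ with a distinguished $(n-1)$-disc $\Delta\subset\partial M$ and a base point in $\partial\Delta$. We set $\dc M=\partial M\bs\operatorname{int}\Delta$.

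\begin{prop}\label{p:cot}
Let $M$ be a pointed manifold with minimal model $\LL(q)$. The inclusion $\dc M\to M$ has a model $\LL(q,p)\to\LL(q)$ as in Lemma \ref{l:small}, with one generator $p_r$ of degree $n-3-|q_r|$ for each $q_r$, in which the class of $(\Delta,\partial\Delta)$ is represented by
\[\Omega=\sum_r[q_r,p_r].\]
\end{prop}

We call this a \emph{cotangent model} of $M$.

\begin{proof}
Take a model from Lemma \ref{l:small} and a cycle $\Omega\in I=(p)$ representing the class of $(\Delta,\partial\Delta)$. No $p$ has degree $n-2$, since $H_n(M,\dc M)\cong H^0(M,\Delta)=0$. Adjoining $z$ with $\delta z=\Omega$ gives a model of $\partial M\to M$. As $H_n(M,\partial M)\neq0$, the element $\Omega$ has no linear part. By Lefschetz duality and \eqref{e:cup}, the matrix of coefficients of the $[q_r,p_t]$ in $\Omega$ is invertible.

By \eqref{e:dec}, the weight one part of $\Omega$ is $\sum[q_r,u_r]$, where the $u_r$ have weight one. Their linear parts form a basis of the span of the $p$. Take the $u_r$ as new generators $p_r$. Then $\Omega\equiv\sum[q_r,p_r]$ modulo $I^2$.

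Suppose that this congruence holds modulo $I^m$, with $m\geq2$. Write the weight $m$ part of $\Omega$ as $\sum[q_r,\alpha_r]+\sum[\beta_r,p_r]$. Since $[\beta_r,\alpha_r]\in I^{2m-1}\subset I^{m+1}$, we have
\[\Omega\equiv\sum_r[q_r+\beta_r,\,p_r+\alpha_r]\pmod{I^{m+1}}.\]
Take $q_r+\beta_r$ and $p_r+\alpha_r$ as new generators. This does not affect the projection to $\LL(q)$, because $\beta_r\in I$. These changes of generators converge, and in the limit $\Omega$ has the required form.
\end{proof}

For $H\in\Tr(q,p)$ of degree $n-4$, define a derivation $\delta_H$ of degree $-1$ by
\begin{equation}\label{e:ham}
\delta_Hp_r=(-1)^{|q_r|}\pd H{q_r},\qquad
\delta_Hq_r=-(-1)^{(|q_r|-1)|p_r|}\pd H{p_r}.
\end{equation}
By Lemma \ref{l:trees}, the derivations of degree $-1$ that kill $\Omega$ are exactly the $\delta_H$, and $H$ is unique. We write $\{H,H\}=0$ for the equation $\delta_H^2=0$. The differential of a cotangent model is thus given by an element $H$, its \emph{Hamiltonian}.

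\begin{rem}\label{r:closed}
Let $M$ be a closed simply connected manifold minus an open ball. Its minimal model $(\LL(a),d)$ can be chosen so that the boundary sphere is represented by a nondegenerate quadratic cycle $\omega$ \cite{St}. Consider the contractible dgl $\LL(a,b)$ with $\delta a=da+b$. In it $\delta\omega=\sum[a_s,\pi_s]$ for a basis $\pi$ of the span of the $b$, and this is a cotangent model of $M$. So in the closed case the Hamiltonian is read off from $d$ and the intersection form.
\end{rem}

\section{The Lie model of the complement}\label{s:model}

In this section we make the equations \eqref{e:main} precise and show that every connected subpolyhedron gives a solution. Fix a pointed manifold $W$ and a cotangent model $(\LL(a,\pi),\delta)$ of it, with Hamiltonian $H_W$ and $\Omega_W=\sum[a_s,\pi_s]$. Fix also a morphism $f\colon\LL(q)\to\LL(a)$, where $(\LL(q),d)$ is the minimal model of a compact connected polyhedron. Introduce generators $p_r$ of degree $n-3-|q_r|$, and set $\Omega_K=\sum[q_r,p_r]$.

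\subsection{The equations}\label{s:eq}
For $F\in\Tr(a,p)$ of degree $n-3$, define Lie morphisms
\[\LL(q,p)\xrightarrow{\ \phi\ }\LL(a,p)\xleftarrow{\ \psi\ }\LL(a,\pi)\]
by
\[\phi(p_r)=p_r,\quad\phi(q_r)=(-1)^{|q_r||p_r|}\pd F{p_r},\quad\psi(a_s)=a_s,\quad\psi(\pi_s)=\pd F{a_s}.\]
Let $H_1$ and $F_1$ be the elements of weight one for which $\delta_Hq_r=dq_r$ and $\phi(q_r)=f(q_r)$, namely
\[H_1=-\sum_r(-1)^{(|q_r|-1)|p_r|}\langle p_r,dq_r\rangle,\qquad
F_1=\sum_r(-1)^{|q_r||p_r|}\langle p_r,f(q_r)\rangle.\]

\begin{de}
A \emph{solution} of \eqref{e:main} is a pair $H\in\Tr(q,p)$, $F\in\Tr(a,p)$, of degrees $n-4$ and $n-3$, such that $H-H_1$ and $F-F_1$ have weight at least two and
\[\delta_H^2=0,\qquad\phi(H)=\psi(H_W).\]
We then define $\mathfrak L_{H,F}=(\LL(a,p,z),D)$ by
\[Da_s=\psi(\delta a_s),\qquad Dp_r=\phi(\delta_Hp_r),\qquad Dz=\psi(\Omega_W).\]
\end{de}

The next lemma removes the trees from this definition.

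\begin{lem}\label{l:sol}
Let $\delta$ be a derivation of $\LL(q,p)$ of degree $-1$, and let $\phi,\psi$ be Lie morphisms to $\LL(a,p)$ with $\phi(p)=p$ and $\psi(a)=a$. Define a derivation $D$ of $\LL(a,p)$ by $Da=\psi\delta a$ and $Dp=\phi\delta p$. Then $(\delta,\phi,\psi)$ comes from a solution if and only if the following conditions hold.
\begin{enumerate}
\item $\delta^2=0$, $\delta\Omega_K=0$, and killing the $p$ is a chain map to $(\LL(q),d)$.
\item $\phi(q)\equiv f(q)$ and $\psi(\pi)\equiv0$ modulo $(p)$, and $\phi(\Omega_K)=\psi(\Omega_W)$.
\item $D\phi=\phi\delta$ and $D\psi=\psi\delta$.
\end{enumerate}
In this case $\mathfrak L_{H,F}$ is a dgl, and killing $p$ and $z$ is a dgl morphism to $\LL(a)$.
\end{lem}

\begin{proof}
Condition (1) says that $\delta=\delta_H$, that $\delta_H^2=0$, and that $H-H_1$ has weight at least two. Next,
\[\psi(\Omega_W)-\phi(\Omega_K)=\sum_s[a_s,\psi\pi_s]+\sum_r(-1)^{|q_r||p_r|}[p_r,\phi q_r].\]
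So by Lemma \ref{l:trees}, condition (2) says that $\phi$ and $\psi$ come from an $F$ such that $F-F_1$ has weight at least two. Assuming (1) and (2), we show that (3) is equivalent to $\phi(H)=\psi(H_W)$.

Let $\xi$ and $\eta$ be derivations of degrees $0$ and $-1$ along a morphism $L\to L'$ of free Lie algebras. The expression
\[w_{\xi,\eta}([u,v])=(-1)^{|u|}\langle\xi u,\eta v\rangle-\langle\eta u,\xi v\rangle\]
is a Lie algebra $2$-cocycle in $(u,v)$, being the cup product of two $1$-cocycles under an invariant pairing. A free Lie algebra has no second homology, so $w_{\xi,\eta}$ is a well defined linear map on $[L,L]$.

Now let $\xi\colon\LL(a,p)\to\LL(a,p,a',p')$ be the derivation sending each generator $x$ to a new copy $x'$. Formula \eqref{e:ham} gives
\[\xi\phi(H)=w_{\xi\phi,\phi\delta}(\Omega_K),\qquad\xi\psi(H_W)=w_{\xi\psi,\psi\delta}(\Omega_W).\]
On the other hand, by (2),
\[w_{\xi\phi,D\phi}(\Omega_K)=w_{\xi,D}(\phi\Omega_K)=w_{\xi,D}(\psi\Omega_W)=w_{\xi\psi,D\psi}(\Omega_W).\]
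The derivation $\phi\delta-D\phi$ kills the $p$, and $\psi\delta-D\psi$ kills the $a$. Subtracting, we obtain
\begin{multline*}
\xi\bigl(\phi H-\psi H_W\bigr)=-\sum_r\langle(\phi\delta-D\phi)q_r,p'_r\rangle\\
-\sum_s(-1)^{|a_s|}\langle a'_s,(\psi\delta-D\psi)\pi_s\rangle.
\end{multline*}
Thus the partial derivatives of $\phi H-\psi H_W$ are, up to sign, the elements $(\phi\delta-D\phi)q_r$ and $(\psi\delta-D\psi)\pi_s$. This proves the equivalence.

Finally (3) gives $D^2a=\psi\delta^2a=0$, $D^2p=\phi\delta^2p=0$ and $D^2z=\psi\delta\Omega_W=0$. The assertion about the projection follows from (1) and (2).
\end{proof}

\subsection{The solution attached to a subpolyhedron}
Let $K$ be a connected subpolyhedron of the interior of $W$. Join it to the centre of $\Delta$ by an arc, and let $T$ be a regular neighbourhood of the union, with $T\cap\partial W=\Delta$. Then $T\simeq K$ is a pointed manifold. By a model of the inclusion of $K$ we mean a model of $T\to W$. If $W$ is simply connected, the arc is irrelevant.

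\begin{theo}\label{t:model}
Let $W$ be a pointed manifold, and let $K$ be a connected subpolyhedron of its interior whose inclusion has model $f$. There is a solution $(H,F)$ such that $\mathfrak L_{H,F}\to\LL(a)$ is a Lie model of $W\bs K\to W$.

If $W$ is a closed manifold $\widehat W$ minus an open ball, then $(\LL(a,p),D)$ is a Lie model of $\widehat W\bs K$.
\end{theo}

\begin{proof}
Let $C$ be the closure of $W\bs T$. It contains $\dc W$, and $C\cap T=\dc T$. Choose a cotangent model $(\LL(q,p),\delta)\to\LL(q)$ of $T$, and regard it as an object over $\LL(a)$ by means of $f$. By Lemma \ref{l:small} choose a model
\[\rho\colon M=(\LL(a,u),D)\to\LL(a)\]
of $C\to W$, and set $I=\ker\rho$. Since $\rho$ is a fibration, the inclusions of $\dc T$ and $\dc W$ in $C$ are represented by dgl morphisms over $\LL(a)$,
\[\phi\colon\LL(q,p)\to M,\qquad\psi\colon\LL(a,\pi)\to M.\]

We have $\psi(a_s)\equiv a_s$ modulo $I$, and $\phi(p_r)\in I$. By excision $H_*(T,\dc T)\cong H_*(W,C)$, so the linear parts of the $\phi(p_r)$ form a basis of the span of the $u$. Therefore the elements $\psi(a_s)$ and $\phi(p_r)$ generate $M$ freely. We call them $a_s$ and $p_r$, so that $M=\LL(a,p)$ and $I=(p)$. All the conditions of Lemma \ref{l:sol} now hold, except perhaps the equality $\phi(\Omega_K)=\psi(\Omega_W)$.

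The cycles $\phi(\Omega_K)$ and $\psi(\Omega_W)$ both represent the class of the disc $(\Delta,\partial\Delta)\to(W,C)$. Hence
\begin{equation}\label{e:theta}
\phi(\Omega_K)-\psi(\Omega_W)=D\Theta,\qquad\Theta\in I,\quad|\Theta|=n-2.
\end{equation}
As $K$ is connected, no $p$ has degree $n-2$, so any such $\Theta$ is decomposable. We shall remove $\Theta$ by deforming $\phi$ and $\psi$, while keeping $M$ and $\rho$ fixed.

Suppose that $\Theta\in I^m$, with $m\geq1$. By \eqref{e:dec},
\[\Theta\equiv\sum_s[a_s,\alpha_s]+\sum_r[\beta_r,p_r]\pmod{I^{m+1}},\]
where $\alpha_s\in I^m$ and, for $m\geq2$, $\beta_r\in I^{m-1}$. For $m=1$ we take $\beta_r=0$. Deform $\phi$ and $\psi$ as in Section \ref{s:deform}, using
\[\bar q_r\mapsto-\beta_r,\quad\bar p_r\mapsto0,\qquad\bar a_s\mapsto0,\quad\bar\pi_s\mapsto(-1)^{|a_s|}\alpha_s.\]
All barred letters are sent into $I$, so the new morphisms $\phi'$ and $\psi'$ are again over $\LL(a)$.

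Consider formula \eqref{e:deform} for $\psi$. Its first term is $\sum[a_s,\alpha_s]$. Its $l$-th term lies in $I^{lm}$, which is contained in $I^{m+1}$ for $l\geq2$.

For $\phi$, nothing changes if $m=1$. If $m\geq2$, the first term is $-\sum[\beta_r,p_r]$. Since $\delta$ preserves $(p)$, each monomial of $\theta^{l-1}s\Omega_K$ contains one of the letters $p$, $\bar p$, $\delta\bar p$. The last two are sent to zero. So a monomial with nonzero image has $l$ barred letters, which are sent into $I^{m-1}$, and also a letter $p$. The $l$-th term therefore lies in $I^{l(m-1)+1}$, which is contained in $I^{m+1}$ for $l\geq2$.

It follows that \eqref{e:theta} holds for $\phi'$ and $\psi'$ with some $\Theta'\in I^{m+1}$. The same count shows that $\psi'\equiv\psi$ modulo $I^m$ and, for $m\geq2$, that $\phi'\equiv\phi$ modulo $I^{m-1}$ and $\phi'(p)\equiv\phi(p)$ modulo $I^2$. So $\psi'(a)$ and $\phi'(p)$ again generate $M$ freely. We rename them $a$ and $p$ and repeat the construction.

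The morphisms converge. In the limit $\phi(\Omega_K)=\psi(\Omega_W)$, and $\psi(a)$, $\phi(p)$ are free generators of $M$. By Lemma \ref{l:sol} we have a solution, and $M=(\LL(a,p),D)$.

The class of $\psi(\Omega_W)$ in $H(I)$ has not changed, because we added to it the boundary of a convergent series in $I$. It is thus still the class of $(\Delta,\partial\Delta)$. The complement of a regular neighbourhood of $K$ is obtained from $C$ by putting back the tube around the arc. Hence $W\bs K\simeq C\cup_{\partial\Delta}\Delta$ over $W$, and $\mathfrak L_{H,F}$ is a model of it.

In the closed case, the union of $T$ with the removed ball is a regular neighbourhood of $K$ in $\widehat W$. Hence $\widehat W\bs K\simeq C$.
\end{proof}

Subpolyhedra that meet the boundary reduce to this case.

\begin{cor}\label{c:bdry}
Let $W$ be a pointed manifold and let $K\subset W$ be a subpolyhedron such that $K\cup\partial W$ is connected. The equations associated with the map $K\cup\partial W\to W$ have a solution for which $C^*(\mathfrak L_{H,F})$ is a CDGA model of the disjoint union of $W\bs K$ and $\partial W$.
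\end{cor}

\begin{proof}
Add an external collar to $W$. Then $K\cup\partial W$ lies in the interior. Its complement is the disjoint union of the collar and of $\operatorname{int}W\bs K\simeq W\bs K$. Apply Theorem \ref{t:model}.
\end{proof}

\section{Realization of the solutions}\label{s:real}

In this section we prove the second half of Theorem \ref{t:main}. Until Section \ref{s:proof}, $W$ is a compact simply connected oriented $n$-manifold with nonempty boundary, and
\[n\geq6,\qquad (n-1)/2\leq k\leq n-3.\]
In particular $k\geq3$.

\subsection{A rational splitting theorem}
We use Hudson's embedding theorem \cite[Theorem 8.2]{Hu} in the following form. Let $N$ be an $n$-manifold and let $l\leq n-3$. If $(N,\partial N)$ is $(2l-n+1)$-connected, then every map $(\DD^l,S^{l-1})\to(N,\partial N)$ is homotopic, as a map of pairs, to an embedding. In this codimension the embedded disc is the core of a handle.

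\begin{prop}\label{p:split}
Let $X=X_1\cup X_2$ be a CW triad, with $X_0=X_1\cap X_2$. Assume that $X_0$, $X_1$ and $X_2$ are simply connected with finite dimensional rational homology, and that $(X_1,X_0)$ is $(n-k-1)$-connected. Let $g\colon W\to X$ be a homotopy equivalence with $g(\partial W)\subset X_2$. Assume that the image of $[W]$ in $H_n(X,X_2)\cong H_n(X_1,X_0)$ induces, by cap product, an isomorphism $H^*(X_1)\cong H_{n-*}(X_1,X_0)$.

Then $g$ is homotopic, relative to $\partial W$, to a map of triads
\[(W;T,C)\to(X;X_1,X_2)\]
such that $T\to X_1$ and $C\to X_2$ are rational equivalences of simply connected spaces. Here $T$ is a regular neighbourhood of a polyhedron of dimension at most $k$ in the interior of $W$, and $C$ is the closure of $W\bs T$.
\end{prop}

\begin{proof}
By transversality we may assume that $g$ is a map of triads, for some compact codimension zero submanifold $T$ of the interior. Set $V=\partial T=T\cap C$. We modify $T$ by \emph{exchanging handles}. Suppose that a handle of $T$ is attached on $V$ and that $g$ compresses its core into $X_0$, relative to the boundary of the core. Then $g$ can be deformed so that this handle belongs to $C$. The same holds with $T$ and $C$ interchanged.

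\smallskip\noindent\emph{Step 1: low dimensions.} Decompose $T$ into handles attached on $V$. Those of index less than $n-k$ can be given to $C$, one after the other, because $(X_1,X_0)$ is $(n-k-1)$-connected. Dually, $T$ now consists of handles of index at most $k$. So $(T,V)$ and $(W,C)$ are $(n-k-1)$-connected, hence $2$-connected. In particular $C$ is simply connected and $\pi_2(C)\to\pi_2(W)$ is onto. All this remains true when handles of index $1$ or $2$ are added to $T$.

The manifold $T$ is not empty, because the image of $[W]$ is not zero. We make it connected by taking $1$-handles from $C$, which is possible since $\pi_1(X_2,X_0)$ is trivial. Next, an embedded loop in $V$ bounds a disc in $C$. The composite
\[\pi_2(C)\to\pi_2(W)\cong H_2(X;\Z)\to H_2(X,X_1;\Z)\cong\pi_2(X_2,X_0)\]
is onto, so we may choose the disc to have trivial class in $\pi_2(X_2,X_0)$. By general position it is embedded, and we give its neighbourhood to $T$. After finitely many such exchanges,
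\begin{equation}\label{e:inv}
\begin{gathered}
T,\ C\text{ and }V\text{ are simply connected},\\
(T,V)\text{ is }(n-k-1)\text{-connected}.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2: duality.} Treating maps as inclusions, put
\[t_i=\dim H_{i+1}(X_1,T),\qquad c_i=\dim H_{i+1}(X_2,C).\]
The map $(T,V)\to(X_1,X_0)$ preserves the fundamental class. By duality it is onto on $H_i(T)$, with kernel of dimension $t_i$, and onto on $H_i(T,V)$, with kernel of dimension $t_{n-i}$. By excision the second map is $H_i(W,C)\to H_i(X,X_2)$. Since $g$ is an equivalence, its kernel is isomorphic to $H_i(X_2,C)$. Therefore
\begin{equation}\label{e:dual}
c_i=t_{n-1-i}.
\end{equation}
By \eqref{e:inv}, $t_i=0$ unless $2\leq i\leq k$. The Mayer--Vietoris sequence gives
\begin{equation}\label{e:mv}
H_*(X_0,V)\cong H_*(X_1,T)\oplus H_*(X_2,C).
\end{equation}

\smallskip\noindent\emph{Step 3: induction on $\sum t_i=\sum c_i$.} Suppose that this sum is not zero, and let $m$ be the least integer with $t_m+c_m\neq0$. Then $2\leq m\leq(n-1)/2$, by \eqref{e:dual}. By the rational Hurewicz theorem, the three homology groups in \eqref{e:mv} in degree $m+1$ are the corresponding relative homotopy groups tensored with $\Q$.

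Assume first that $c_m\neq0$. There is then a class $\alpha\in\pi_{m+1}(X_0,V)$ which is zero in $\pi_{m+1}(X_1,T)$ and nonzero in $H_{m+1}(X_2,C)$. Represent $\alpha$ by a sphere $S^m\to V$ and a nullhomotopy $b$ of its image in $X_0$. The sphere bounds a disc $\DD^{m+1}\to T$ whose image in $X_1$ is homotopic to $b$, relative to the boundary. We have $m+1\leq n-3$ and $2(m+1)-n+1\leq2$, so Hudson's theorem lets us embed this disc in $(T,V)$. Give its neighbourhood to $C$, using the homotopy to $b$.

This attaches to $C$ a cell that represents a nonzero class of $H_{m+1}(X_2,C)$. So $c_m$ drops by one and the other $c_i$ are unchanged. The disc has dimension and codimension at least three, so simple connectivity is preserved. Moreover $c_m\neq0$ implies $m+1\geq n-k$, by \eqref{e:dual}. The new pair $(T,V)$ has the integral homology of the old pair $(T,V\cup\DD^{m+1})$, which still vanishes below degree $n-k$. Hence \eqref{e:inv} is preserved.

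Assume now that $c_m=0$ and $t_m\neq0$. Then $m<(n-1)/2$, by \eqref{e:dual}. The same argument produces a disc in $(C\bs\partial W,V)$. This pair is $1$-connected and $2(m+1)-n+1\leq1$, so the disc can be embedded. Giving its neighbourhood to $T$ lowers $t_m$ by one and leaves the other $t_i$ unchanged. The new handle has index $m+1\leq k$, so the integral cohomology of $T$ still vanishes above degree $k$. By Lefschetz duality \eqref{e:inv} is again preserved.

\smallskip
After finitely many steps all the $t_i$ and $c_i$ vanish. Since $n\geq6$ and $n-k-1\leq n-4$, condition \eqref{e:inv} allows us to eliminate the handles of $T$ on $V$ of index less than $n-k$ \cite[Chapter 6]{RS}. Then $T$ is a regular neighbourhood of a polyhedron of dimension at most $k$.
\end{proof}

\subsection{Realization of rational Poincar\'e embeddings}
Let $K$ be a simply connected finite complex of dimension at most $k$, and let $f\colon K\to W$ be a map. For a CDGA morphism $B\to B'$, write $H^*(B,B')$ for the cohomology of its homotopy kernel. A \emph{rational Poincar\'e embedding} of $f$ is a commutative diagram of CDGAs
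\begin{equation}\label{e:pe}
\vcenter{\xymatrix{&A\ar[r]\ar[d]&B\ar[d]\\ \partial A&E\ar[l]\ar[r]&\partial B}}
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] The diagram $\partial A\leftarrow A\to B$ is a model of $\partial W\subset W\leftarrow K$.
\item[(ii)] The square is a homotopy pullback.
\item[(iii)] The cup product, followed by
\[H^n(B,\partial B)\cong H^n(A,E)\to H^n(A,\partial A)=\Q,\]
is a perfect pairing between $H^*(B)$ and $H^{n-*}(B,\partial B)$.
\end{itemize}

\begin{theo}\label{t:real}
For every rational Poincar\'e embedding of $f$ there is a simply connected subpolyhedron $K'$ of the interior of $W$, of dimension at most $k$, with the following properties. The inclusion of $K'$ is homotopic to the composite of a rational equivalence $K'\to K$ with $f$. The morphisms $A\to E\to\partial A$ form a model of $\partial W\subset W\bs K'\subset W$.
\end{theo}

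\begin{proof}
By (ii) and (iii), the groups $H^i(B,\partial B)\cong H^i(A,E)$ are finite dimensional and vanish for $i<n-k$. So the four algebras of the square have simply connected, finite dimensional cohomology. Replace the square by a cofibrant square of Sullivan algebras and take spatial realizations \cite{BG}. We obtain a square of simply connected rational spaces, in which all maps are fibrations,
\[\xymatrix{Y&Y_1\ar[l]\\ Y_2\ar[u]&Y_0.\ar[l]\ar[u]}\]
By (i) and adjunction we also obtain rationalizations $W\to Y$ and $K\to Y_1$, and a map $\partial W\to Y_2$ induced by $E\to\partial A$. These maps are compatible over $Y$.

Proposition \ref{p:split} needs an integral equivalence, which we obtain by pulling back. Set
\[X_1=K,\qquad X_0=K\times_{Y_1}Y_0,\qquad X_2=W\times_YY_2.\]
The fibres of $X_0\to K$ and $X_2\to W$ are $(n-k-2)$-connected rational spaces. Hence $X_0$ and $X_2$ are simply connected, and the projections $X_0\to Y_0$ and $X_2\to Y_2$ are rational equivalences. By the Serre spectral sequence, the integral groups $H_*(K,X_0;\Z)$ and $H_*(W,X_2;\Z)$ are rational vector spaces. The map between them is a rational isomorphism by (ii), so it is an isomorphism. Therefore the double mapping cylinder $X$ of $K\leftarrow X_0\to X_2$ maps to $W$ by a homotopy equivalence.

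The map $\partial W\to Y_2$ gives a lift $\partial W\to X_2$ of the inclusion. Extend this lift to a homotopy inverse $g\colon W\to X$. By (iii), the hypotheses of Proposition \ref{p:split} hold. Let $K'$ be the spine of the resulting manifold $T$. Then $K'\to X_1=K$ and $W\bs K'\simeq C\to X_2\to Y_2$ are rational equivalences. They are compatible with the maps to $W$, and the second one with the maps from $\partial W$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}
If $W$ is closed we remove a ball; by general position the maps and homotopies under consideration avoid it. The inclusion of a rational embedding of $f$ has the same Lie model as $f$. So part (1) follows from Theorem \ref{t:model}.

The generators $a$ and $q$ have positive degree, and $|p_r|\geq n-k-2\geq1$. Hence only finitely many trees have a given degree, and
\begin{equation}\label{e:bound}
H_m=0\ \text{ if }\ m>\frac{n-4}{n-k-2},\qquad F_m=0\ \text{ if }\ m>\frac{n-3}{n-k-2}.
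\end{equation}
If $n\geq2k+2$, the only possible solution is $(H_1,F_1)$. In this case $f$ is homotopic to an embedding by general position, and (2) follows from (1).

Assume then that $k\geq(n-1)/2$, and let $(H,F)$ be a solution. Adjoin to $\LL(q,p)$ and to $\LL(a,\pi)$ a generator $z$, with differential $\Omega_K$ and $\Omega_W$ respectively. By Lemma \ref{l:sol}, setting $\phi(z)=\psi(z)=z$ gives a commutative diagram of dgls
\[\xymatrix{&\LL(a)&\LL(q)\ar[l]_-f\\ \LL(a,\pi,z)\ar[r]^-\psi&(\LL(a,p,z),D)\ar[u]&\LL(q,p,z).\ar[l]_-\phi\ar[u]}\]
We check that its image under $C^*$ is a rational Poincar\'e embedding.

Property (i) holds because $\LL(a,\pi,z)\to\LL(a)$ is a model of $\partial W\to W$. On indecomposables the two vertical maps are onto, and $\phi$ identifies their kernels, which are spanned by $p$ and $z$. This gives (ii). The elements $\delta_Hp_r$ have no linear part, by \eqref{e:ham} and the minimality of $\LL(q)$. The differential of $z$ in $\LL(q,p,z)$ is $\sum[q_r,p_r]$, and $\psi(z)=z$. So (iii) follows from \eqref{e:cup}.

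Theorem \ref{t:real} now proves (2) for manifolds with boundary. In the closed case, the complement of $K'$ in the closed manifold is the homotopy cofibre of $\partial W\to W\bs K'$. This map is modelled by $\psi\colon\LL(a,\pi,z)\to\LL(a,p,z)$, which is a homotopy pushout of $\psi\colon\LL(a,\pi)\to\LL(a,p)$. So these two morphisms have the same homotopy cofibre. Since $\LL(a,\pi)$ is a model of the disc $\dc W$, that cofibre is $(\LL(a,p),D)$. \qed

\section{Applications and examples}\label{s:app}

We first prove Theorem \ref{t:product}, and then specialize the equations to spheres.

\subsection{Embeddings in $M\times\DD^2$}\label{s:product}

\begin{proof}[Proof of Theorem \ref{t:product}]
Let $W=M\times\DD^2$ and $k=\dim K$. By general position we may assume that $k\geq(n-1)/2$. Represent $K\to W\simeq M$ by a simplicial map, and let $\varphi\colon A\to B$ be the induced morphism of algebras of polynomial forms. Write $A^\vee$ and $B^\vee$ for the linear duals, shifted so that the dual of degree $i$ lies in degree $n-1-i$.

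Let $J$ be the kernel of the restriction from $A$ to the forms on $\partial M$. Since $\partial W=M\times S^1\cup\partial M\times\DD^2$, a model of $\partial W\to W$ is $A\to A\oplus J\epsilon$, where $|\epsilon|=1$ and $\epsilon^2=0$. Lefschetz duality gives a quasi-isomorphism of $A$-modules $J\epsilon\to A^\vee$. So the trivial square-zero extension $\partial A=A\oplus A^\vee$ is also a model of $\partial W$ under $A$.

Form the trivial square-zero extensions $E=A\oplus B^\vee$ and $\partial B=B\oplus B^\vee$. The morphisms
\[\varphi\oplus\mathrm{id}\colon E\to\partial B,\qquad\mathrm{id}\oplus\varphi^\vee\colon E\to\partial A\]
complete a diagram \eqref{e:pe}. Its two vertical maps have the same cokernel $B^\vee$, and the pairing in (iii) is evaluation. So it is a rational Poincar\'e embedding, and Theorem \ref{t:real} applies. For the last assertion take $M=\DD^{n-2}$.
\end{proof}

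\begin{rem}\label{r:sq}
One cannot replace rational equivalences by homotopy equivalences. For instance no subpolyhedron of $S^{11}$ is homotopy equivalent to $\CP^4$. The conjugate Steenrod square $\chi(Sq^6)$ is nonzero on $H^2(\CP^4;\Z/2)$, so $Sq^6$ would be nonzero on a class of degree two in the complement.
\end{rem}

\begin{rem}
For general $W$ the equations may have no solution. Let $m\geq5$, $W=S^m\times S^m$ and $K=(S^m\times S^2)\vee S^m$. Let $f$ project the first summand to the first factor and identify the second summand with the second factor. If $f$ had a rational embedding with regular neighbourhood $T$, the map
\[\gamma\colon H_{n-*}(K)\cong H^*(T,\partial T)\to H^*(W)\to H^*(K)\]
would be $H^*(K)$-linear. Take $x\neq0$ in $H^2(K)$, and let $\alpha$ be the homology class of the second summand. Then $x\cap\alpha=0$, whereas $x\cdot\gamma(\alpha)\neq0$.
\end{rem}

\subsection{Complementary pairs in a sphere}
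Let $H\in\Tr(q,p)$ be of degree $n-4$, with $\{H,H\}=0$. Suppose that each of its trees has leaves of both kinds. Then $\delta_H$ preserves both ideals $(p)$ and $(q)$, so it induces differentials on the quotients $\LL(q)$ and $\LL(p)$. The first is given by the trees with one leaf $p$, and the second by the trees with one leaf $q$.

\begin{cor}\label{c:sphere}
Let $X$ and $Y$ be simply connected finite complexes, with $\dim X\leq n-3$ and $n\geq6$. The following are equivalent.
\begin{enumerate}
\item There is a rational embedding of $X$ in $S^n$ whose complement has the rational homotopy type of $Y$.
\item There is an $H$ as above for which $\LL(q)$ and $\LL(p)$ are minimal Lie models of $X$ and $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
For $W=S^n$ there are no generators $a$. A solution has $\phi(q)\in\LL(p)$ and $\sum[\phi(q_r),p_r]=0$. So the automorphism $q\mapsto q-\phi(q)$, $p\mapsto p$ fixes $\Omega_K$ and induces the identity on $\LL(q)$. Conjugate $\delta_H$ by it, and compose $\phi$ with it. By Lemma \ref{l:sol} this gives a solution with $F=0$ and the same dgl $(\LL(p),D)$.

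When $F=0$, the second equation of \eqref{e:main} says that every tree of $H$ has a leaf $q$. The differential $D$ is then the one induced on $\LL(p)$. It is minimal, because $H_1$ has no tree with two leaves. Now apply Theorem \ref{t:main}.
\end{proof}

Taking $H=H_1$ shows that every such $X$ has a rational embedding whose complement is rationally a wedge of spheres. Dually, we can take for $H$ the element linear in $q$ that encodes the minimal model of a given $Y$. Thus every simply connected finite complex of dimension at most $n-3$ is rationally the complement of a rational embedding of a wedge of spheres.

The two sides cannot be prescribed independently, and the constraint can be arithmetic. Let $X=\CP^m$ and $n=2m+3$, with $m\geq2$. Alexander duality allows $Y=\CP^m$. In that case the trees of $H$ with three leaves describe the cohomology algebra of the boundary of a regular neighbourhood. This algebra has basis $x^i,y^i$ in degree $2i$, for $1\leq i\leq m$. So $xy=\alpha x^2+\beta y^2$ for some $\alpha,\beta\in\Q$. The numbers $\tau_i=\int x^iy^{m+1-i}$ satisfy
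\[\tau_{i+1}=\alpha\tau_{i+2}+\beta\tau_i,\qquad\tau_0=\tau_{m+1}=0,\]
and $\tau_1,\dots,\tau_m$ are nonzero by Poincar\'e duality. It follows that $\alpha\beta\neq0$, and that the ratio of the two roots of $\alpha t^2-t+\beta$ is a primitive $(m+1)$-st root of unity. This ratio has degree at most two over $\Q$, so $m\in\{2,3,5\}$. These three cases occur, as the singular adjoint orbits of $SU(3)$, $Sp(2)$ and $G_2$ in the unit spheres of their Lie algebras. The computation is of the same kind as M\"unzner's for isoparametric hypersurfaces \cite{Mu}.

\end{document}
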